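\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sq}{\mathcal S}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Almost All Lucas Sequences Contain No Perfect Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_n$ be the Lucas sequence with coprime parameters $(b,c)$. We prove that $100\%$ of these sequences, with real or complex roots, contain no perfect power other than $0$ and $\pm1$. In the box $|b|,|c|\le X$ the exceptions number $O(X^{2-\delta})$. Among sequences with a strongly dominant root, only $O(X^{\varepsilon})$ contain a perfect power whose index and exponent exceed a constant depending on $\varepsilon$. All results are unconditional.
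\end{abstract}

\maketitle

\section{Introduction}

The recurrences $u_n=2u_{n-1}+u_{n-2}$ and $u_n=3u_{n-1}+u_{n-2}$ produce
\[ \underline0,\underline1,2,5,12,29,70,\underline{169},408,\dots \qquad\text{and}\qquad \underline0,\underline1,3,10,33,109,360,1189,\dots \]
Peth\H{o} \cite{petho92} showed that the first sequence has no perfect powers beyond those underlined. Silliman and Vogt \cite{sv} showed the same for the second, assuming the Frey--Mazur Conjecture. One expects the second sequence to be the typical one, and in this paper we prove that it is.

By a \emph{Lucas pair} we mean a pair $(b,c)$ of nonzero coprime integers such that the ratio of the roots $\alpha,\beta$ of $z^2-bz-c$ is not a root of unity. Its Lucas sequence is
\[ u_n=bu_{n-1}+cu_{n-2},\qquad u_0=0,\quad u_1=1. \]
A \emph{solution} for $(b,c)$ is a triple of integers $(n,y,p)$ with
\begin{equation}\label{eqn} u_n=\pm y^p,\qquad n\ge2,\quad |y|\ge2,\quad p\text{ prime}, \end{equation}
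and we call the pair \emph{exceptional} if it has a solution.

Peth\H{o} \cite{petho82} and Shorey and Stewart \cite{ss} proved that each pair has finitely many solutions. Deciding whether it has any is much harder. Bugeaud, Mignotte and Siksek \cite{bms} settled the Fibonacci sequence by combining linear forms in logarithms, Galois representations and a long computation. Silliman and Vogt \cite{sv} sought a systematic treatment. They settled five sequences unconditionally and three more under the Frey--Mazur Conjecture, which they also used to bound $p$ in general.

Results that cover many sequences at once have restricted the exponent or the index. Ribenboim and McDaniel \cite{rm} found the squares when $b,c$ are odd and the roots are real, and Bremner and Tzanakis \cite{bt} studied the pairs for which a given term is a square. The closest result we know is due to Gheisari \cite[Theorem 4.7]{gheisari}. For a one-parameter family of Lehmer sequences, he shows that the parameters admitting a perfect power have density zero, provided the prime factors of the index are bounded. To our knowledge it has not been proved that even a positive proportion of Lucas pairs have no solution.

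Our main theorem restricts neither $n$ nor $p$. Let $\RR(X)$ be the set of Lucas pairs with $|b|\le X$ and $|c|\le X^2$. It has $\asymp X^3$ elements.

\begin{ithm}\label{density}
The number of exceptional pairs in $\RR(X)$ is $o(X^3)$.
\end{ithm}

Since $\max\{|b|,|c|^{1/2}\}\asymp\max\{|\alpha|,|\beta|\}$, this says that $100\%$ of Lucas sequences, ordered by growth rate, contain no nontrivial perfect power. If we order by the size of the coefficients instead, we save a power of $X$.

\begin{ithm}\label{saving}
There is an absolute constant $\delta>0$ such that the number of exceptional pairs with $|b|,|c|\le X$ is $O(X^{2-\delta})$.
\end{ithm}

\begin{rem}
As $u_2=b$, a pair is exceptional whenever $b>1$ is a square. So one cannot take $\delta>1/2$.
\end{rem}

Large exponents are the range in which \cite{sv} needs the Frey--Mazur Conjecture. For these we can say much more, as long as one root dominates.

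\begin{ithm}\label{sparse}
There is an absolute constant $C$ with the following property. Let $0<\kappa\le1$ and $M\ge2$. The number of Lucas pairs with $|b|\le X$ and $|c|\le|b|^{2-\kappa}$ that have a solution with $n,p\ge M$ is
\[ O_{\kappa,M}\big(X^{C/\sqrt{\kappa^3M}}\big). \]
\end{ithm}

The exponent tends to $0$ as $M$ grows, so the theorem has content for thin families as well. Corollary \ref{nl} records what it gives for the Nagell--Ljunggren equation.

\begin{rem}
The $abc$ conjecture implies that $n$ in \eqref{eqn} is bounded by an absolute constant. We do not prove this. A proof of Vojta's conjecture was announced in December 2026, with statements but without proofs (see \cite[\S1.4]{turcas}). Nothing here depends on it.
\end{rem}

The difficulty in all three theorems is that the known bounds for $n$ are larger than the number of sequences, so one cannot treat each index separately and add up. We get around this in two ways. For large exponents we compare solutions belonging to \emph{different} sequences, and show that their dominant roots cannot be close together. This gap principle proves Theorem \ref{sparse} in Section \ref{gap}. For the remaining exponents we turn around the sieve of \cite{bms} and \cite{sv}. Those papers fix the sequence and sift the index modulo a smooth number. In Section \ref{sieve} we fix the index modulo a smooth number and sift the sequences. Section \ref{classical} collects the estimates we need, and Section \ref{proofs} proves Theorems \ref{density} and \ref{saving}.

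\section{Classical Facts and Bounds}\label{classical}

Implied constants are absolute unless a dependence is indicated. We write $h$ for the absolute logarithmic height and $L=\log X$, and we always take $X$ to be large.

Let $(n,y,p)$ be a solution for $(b,c)\in\RR(X)$, with $u_n=\sigma y^p$ and $\sigma=\pm1$. Put
\[ w=\beta/\alpha,\qquad n-1=kp+r\quad(0\le r<p),\qquad \xi=y/\alpha^k. \]
Binet's formula $u_n=\alpha^{n-1}(1-w^n)/(1-w)$ becomes
\begin{equation}\label{basic} \sigma\,\xi^p\,\alpha^{-r}(1-w)=1-w^n. \end{equation}
Since $2^p\le|u_n|\le n(2X)^{n-1}$, we have
\begin{equation}\label{heights} h(\alpha),\ h(w),\ h(1-w)\ll L,\qquad h(\xi)\ll nL/p,\qquad p\ll nL. \end{equation}
Both \eqref{basic} and \eqref{heights} hold for either labelling of the roots.

\subsection{Linear forms in logarithms}

We state the results we quote only in the cases we use.

\begin{thm}[Loxton--van der Poorten \cite{lvdp}]\label{relation}
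Let $\gamma_1,\dots,\gamma_m$, with $m\le3$, be multiplicatively dependent nonzero elements of a number field of degree at most $4$. If $A\ge\max\{1,h(\gamma_j)\}$ for all $j$, then there is a nontrivial relation $\prod\gamma_j^{t_j}=1$ with integers $|t_j|\ll A^{m-1}$.
\end{thm}

\begin{thm}[{Waldschmidt \cite[Theorem 9.1]{wald}}]\label{wald}
Let $\gamma_1,\dots,\gamma_m$, with $m\le 3$, be positive real numbers in a number field of degree at most $4$, with $\Q$-linearly independent logarithms. Let $t_1,\dots,t_m$ be integers, not all zero. Suppose that $E\ge e^2$ and that, for all $j$,
\begin{equation}\label{params} A_j\ge\max\{h(\gamma_j),\,E|\log\gamma_j|,\,\log E\},\qquad T\ge\max\{E,|t_j|\}. \end{equation}
Then
\[ -\log\Big|\sum_j t_j\log\gamma_j\Big|\le O(1)\cdot\log T\cdot\prod_j\frac{A_j}{\log E}. \]
\end{thm}

This is the homogeneous rational case of the cited theorem, with $E^*=E$ and $B=2T$. We need a version without the independence hypothesis.

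\begin{lem}\label{threelogs}
Let $\gamma_1,\gamma_2,\gamma_3$ be positive real numbers in a number field of degree at most $4$, and let $\Lambda=\sum t_j\log\gamma_j\ne0$ with $t_j\in\Z$. Suppose that $E\ge e^2$, that \eqref{params} holds with $A_1=A_2=A\le A_3$, and that $T\ge A$. Then
\[ -\log|\Lambda|\le O(1)\cdot\frac{A^2A_3\log T}{(\log E)^3}. \]
\end{lem}

\begin{proof}
Go through $\log\gamma_1,\log\gamma_2,\log\gamma_3$ in order, keeping each one that is not in the $\Q$-span of those already kept. By Theorem \ref{relation}, a discarded $\log\gamma_j$ has a nonzero multiple equal to an integer combination of the earlier kept ones, with all coefficients $O(A_j^2)$. So for some positive integer $t$, the number $t\Lambda$ is an integer combination of the kept logarithms. We apply Theorem \ref{wald} to it, noting that each factor $A_j/\log E$ is at least $1$.

If $\log\gamma_3$ was kept, then $t$ and the new coefficients are at most $T^{O(1)}$, and the bound follows. Otherwise they are at most $(TA_3)^{O(1)}$, and
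\[ -\log|\Lambda|\le O(1)\cdot(A/\log E)^2\log(TA_3). \]
This suffices, because $\log A_3\le A_3/\log E+\log T$.
\end{proof}

Two $\ell$-adic estimates are needed for Theorem \ref{density} only.

\begin{thm}\label{ladic}
Let $\ell$ be a prime and let $K\subset\Q_\ell$ be a number field of degree at most $2$.
\begin{enumerate}
\item[(i)] \textup{(Yu \cite{yu})} Let $\gamma_1,\gamma_2,\gamma_3\in K^\times$, and let $t_j$ be integers with $\max\{3,|t_j|\}\le T$ and $\prod\gamma_j^{t_j}\ne1$. Then
\[ \ord_\ell\Big(\prod\gamma_j^{t_j}-1\Big)\le O(1)\cdot\ell^2\log T\prod\max\{1,h(\gamma_j)\}. \]
\item[(ii)] \textup{(Bugeaud--Laurent \cite[Th\'eor\`eme 3]{bl})} Let $\gamma_1,\gamma_2\in K\cap(1+\ell\Z_\ell)$ be multiplicatively independent, let $1\le t_1,t_2\le\ell$, and let $A_j\ge\max\{h(\gamma_j),\log\ell\}$. Then
\[ \ord_\ell(\gamma_1^{t_1}-\gamma_2^{t_2})\ll A_1A_2/(\log\ell)^2. \]
\end{enumerate}
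\end{thm}

\subsection{A bound for the index}

\begin{thm}[{B\'erczes--Evertse--Gy\H{o}ry \cite[Theorems 2.1 and 2.2]{beg}}]\label{beg}
Let $K$ be a number field of degree at most $2$ and discriminant $D_K$. Let $S$ be a set of $s$ places containing the infinite ones, and let $Q_S$ be the product of the norms of its finite places. Let $f\in\mathcal O_S[z]$ be a cubic with distinct roots and let $0\ne g\in\mathcal O_S$. Suppose that $g$ and the coefficients of $f$ have height at most $H$. If $f(x)=g\eta^p$ with $x,\eta\in\mathcal O_S$ and $p\ge2$, then
\[ \log\max\{1,h(x)\}\ll p^3s\log(2s)+p^2\big(\log|D_K|+\log Q_S+H\big). \]
\end{thm}

\begin{lem}\label{index}
Every solution for a pair in $\RR(X)$ satisfies $\log n\ll p^3L$.
\end{lem}

\begin{proof}
Take $K=\Q(\alpha)$, and let $S$ consist of the infinite places and those dividing $c$. Then $\alpha$ and $w$ are $S$-units, and $s\log(2s)$, $\log|D_K|$ and $\log Q_S$ are all $O(L)$. Write $n=3m+j$ with $0\le j\le2$. Equation \eqref{basic} reads $f(w^m)=g\xi^p$, where $f(z)=1-w^jz^3$ and $g=\sigma\alpha^{-r}(1-w)$. Theorem \ref{beg} applies with $H\ll pL$. As $w$ has degree at most $2$ and is not a root of unity, $h(w^m)\gg m$, and the lemma follows.
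\end{proof}

\section{The Gap Principle and Theorem \ref{sparse}}\label{gap}

Replacing $b$ by $-b$ changes only the signs of the terms, so we assume $b>0$. Throughout this section $X$ is large in terms of $\kappa$, and we consider Lucas pairs with
\begin{equation}\label{dyadic} X/2<b\le X,\qquad |c|\le b^{2-\kappa}. \end{equation}
These pairs lie in $\RR(X)$ and have real roots. With $\alpha$ the dominant root,
\begin{equation}\label{wsmall} X/4\le\alpha\le2X,\qquad |w|=|c|/\alpha^2\le X^{-\kappa/2}. \end{equation}
In particular $u_n>0$ for $n\ge1$, so we may take $\sigma=1$ and $y,\xi>0$. Then \eqref{basic} gives
\begin{equation}\label{logform} p\log\xi-r\log\alpha+\log(1-w)=\log(1-w^n). \end{equation}

\subsection{A single sequence}

The following bound comes from the argument of \cite{petho82} and \cite{ss}.

\begin{lem}\label{crude}
Every solution for a pair satisfying \eqref{dyadic} has $p\ll_\kappa L^4$ and $\log n\ll_\kappa L^{13}$.
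\end{lem}

\begin{proof}
The right side of \eqref{logform} is nonzero and at most $2X^{-\kappa n/2}$ in absolute value. Apply Lemma \ref{threelogs} with $\gamma_3=\xi$, $E=e^2$, $A\asymp L$, $A_3\asymp L\max\{1,n/p\}$ and $T\asymp pL$. This gives $\min\{n,p\}\ll_\kappa L^2\log(pL)$. By \eqref{heights} we have $p\ll L\min\{n,p\}$, so $p\ll_\kappa L^4$. Lemma \ref{index} now bounds $n$.
\end{proof}

\subsection{Two sequences}

The bound above grows with $X$ because $\log\alpha$ is large, which forces $E$ to be small. If we subtract the equations \eqref{logform} for two sequences with nearly equal dominant roots, all three logarithms become small. Logarithms of numbers close to $1$ were used by Shorey \cite{shorey} for the Nagell--Ljunggren equation, and playing one solution against another goes back to Thue. Here the two solutions belong to different equations, and their indices need not be equal.

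\begin{prop}\label{gapprop}
There is an absolute constant $C_0$ with the following property. Let $0<\theta\le\kappa/2$, and let $X$ be large in terms of $\kappa$ and $\theta$. For $i=1,2$, let $(n_i,y_i,p)$ be a solution for a pair $(b_i,c_i)$ satisfying \eqref{dyadic}. Suppose that
\[ n_1\equiv n_2\pmod p,\qquad n_1\le n_2\le2n_1,\qquad |\log(\alpha_1/\alpha_2)|\le X^{-\theta}, \]
and that $\min\{n_1,p\}\ge C_0/(\kappa\theta^2)$. Then $w_1^{n_1}=w_2^{n_2}$.
\end{prop}

\begin{proof}
The two solutions have the same $r$. Put
\[ \gamma_1=\frac{\alpha_1}{\alpha_2},\qquad \gamma_2=\frac{1-w_1}{1-w_2},\qquad \gamma_3=\frac{\xi_1}{\xi_2}. \]
These are positive elements of $\Q(\alpha_1,\alpha_2)$, and by \eqref{logform},
\[ \Lambda:=-r\log\gamma_1+\log\gamma_2+p\log\gamma_3=\log\frac{1-w_1^{n_1}}{1-w_2^{n_2}}. \]
Suppose that $\Lambda\ne0$. By \eqref{wsmall} we have $|\Lambda|\le4X^{-\kappa n_1/2}\le 4X^{-\theta}$ and $|\log\gamma_2|\le4X^{-\theta}$. Since $r<p$, it follows that $|\log\gamma_3|\le5X^{-\theta}$.

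By \eqref{heights} and Lemma \ref{crude}, we may therefore apply Lemma \ref{threelogs} with
\[ E=T=X^\theta,\qquad A\asymp L,\qquad A_3\asymp L\max\{1,n_1/p\}. \]
We obtain $\kappa n_1L\ll\theta^{-2}L\max\{1,n_1/p\}$, that is, $\min\{n_1,p\}\ll1/(\kappa\theta^2)$. This is a contradiction if $C_0$ is large enough.
\end{proof}

\subsection{Proof of Theorem \ref{sparse}}

Put $\theta=(C_0/(\kappa M))^{1/2}$. We show that the number of pairs in the theorem is $O_{\kappa,M}(X^{6\theta/\kappa})$. If $\theta>\kappa/2$ this is trivial, so assume $\theta\le\kappa/2$. Summing over dyadic ranges, it is enough to count the pairs satisfying \eqref{dyadic}.

For each such pair choose one solution with $n,p\ge M$, and sort the pairs into classes according to the values of
\[ p,\qquad n\bmod p,\qquad \lfloor\log_2n\rfloor,\qquad \lfloor X^\theta\log\alpha\rfloor. \]
By Lemma \ref{crude} and \eqref{wsmall} there are $O_\kappa(X^\theta L^{21})$ classes.

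Fix one pair in a class, with ratio of roots $w_0$. By Proposition \ref{gapprop}, the ratio $w$ of any other pair in the class is multiplicatively dependent on $w_0$. Neither is a root of unity, so Theorem \ref{relation} gives $w^s=w_0^t$ with $0<|s|,|t|\ll L$. Since $w$ is real, this leaves $O(L^2)$ values of $w$. Finally $w+2+w^{-1}=-b^2/c$, so $w$ determines the coprime pair $(b,c)$ with $b>0$. The total is $O_\kappa(X^\theta L^{23})$. \qed

\begin{cor}\label{nl}
There is an absolute constant $C'$ such that, for each $M\ge3$, only $O_M(X^{C'/\sqrt M})$ integers $x$ with $2\le|x|\le X$ admit a solution of
\[ \frac{x^n-1}{x-1}=y^p,\qquad n\ge3,\quad p\ge M\text{ prime}. \]
\end{cor}

\begin{proof}
For $n\ge M$, apply Theorem \ref{sparse} with $\kappa=1/2$ to the pairs $(x+1,-x)$. For each $n$ with $3\le n<M$, the left side is a polynomial with at least two simple roots. It therefore takes only finitely many perfect power values with exponent at least $3$ \cite[Chapters 6 and 10]{st}.
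\end{proof}

\section{The Sieve}\label{sieve}

In this section $\Sq$ denotes the set of pairs in $\RR(X)$ that lie in a given square of side $2X$, with sides parallel to the axes. All bounds are uniform in the square. We prove the following two propositions.

\begin{prop}\label{notone}
There is an absolute $\delta_1>0$ such that only $O(X^{2-\delta_1})$ pairs in $\Sq$ have a solution with $p\le L^6$ and $n\not\equiv1\pmod p$.
\end{prop}

\begin{prop}\label{one}
There is an absolute $\delta_2>0$ such that, for each prime $p$, only $O_p(X^{2-\delta_2})$ pairs in $\Sq$ have a solution with exponent $p$ and $n\equiv1\pmod p$.
\end{prop}

\subsection{Local obstructions}

Fix $n$ and $p$, and let $\ell\equiv1\pmod{2p}$ be prime, so that $-1$ is a $p$th power in $\F_\ell$. Let $a,v\in\F_\ell^\times$ with $v\ne1$. If
\begin{equation}\label{param} (b,c)\equiv\big(a(1+v),\,-a^2v\big)\pmod\ell, \end{equation}
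then the roots of $z^2-bz-c$ modulo $\ell$ are $a$ and $av$, so
\begin{equation}\label{modl} u_n\equiv a^{n-1}\,\frac{1-v^n}{1-v}\pmod\ell. \end{equation}
We call $(a,v)$ \emph{obstructed} if the right side of \eqref{modl} is not a $p$th power in $\F_\ell$. In that case no pair satisfying \eqref{param} has a solution with index $n$ and exponent $p$. Each residue class of $(b,c)$ arises from at most two pairs $(a,v)$.

\begin{lem}\label{largesieve}
Fix $A\ge1$ and $\gamma>0$. For each prime $\ell\le L^A$, let $\Omega_\ell$ be a proper subset of $\F_\ell^2$ with $\eta_\ell\ell^2$ elements, and suppose that $\sum\eta_\ell\ge L^{1+\gamma}$. Then only $O_{A,\gamma}(X^{2-\gamma/(3A)})$ pairs in $\Sq$ avoid every $\Omega_\ell$.
\end{lem}

\begin{proof}
By the large sieve in two variables \cite[\S12.1]{serre}, the number of such pairs is $O(X^2/G)$. Here $G$ is the sum of $\prod_{\ell\mid m}\eta_\ell/(1-\eta_\ell)$ over the squarefree $m\le\sqrt X$ composed of primes $\ell\le L^A$. Every product of $t=\lfloor L/(2A\log L)\rfloor$ distinct such primes is at most $\sqrt X$. As $\eta_\ell\le1$ and $t\le L/2$,
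\[ G\ge\frac{(\sum\eta_\ell-t)^t}{t!}\ge\Big(\frac{L^{1+\gamma}-t}{t}\Big)^t\ge L^{\gamma t}\ge X^{\gamma/(3A)}.\qedhere \]
\end{proof}

To apply this without knowing $n$, we arrange that the sets $\Omega_\ell$ depend only on $n$ modulo a number of size $X^{o(1)}$.

\subsection{Proof of Proposition \ref{notone}}

We use Linnik's theorem in the following form \cite{maynard}: for each $\varepsilon>0$, if $Q$ is large in terms of $\varepsilon$ and $Z\ge Q^8$, then
\begin{equation}\label{linnik} \pi(Z;Q,1)\gg_\varepsilon\frac{Z}{Q^\varepsilon\varphi(Q)\log Z}. \end{equation}

By Lemma \ref{index}, the solutions in question have $\log n\le L^{20}$. From the primes in $(L^{21},2L^{21}]$ form as many disjoint sets of size $\lfloor\sqrt L\rfloor$ as possible. There are more than $L^{20}$ such sets, so one of them, say $\mathcal G$, contains no divisor of $n$. Fix $p$, the set $\mathcal G$, and the class of $n$ modulo $p\prod_{q\in\mathcal G}q$. There are $\exp(O(\sqrt L\log L))=X^{o(1)}$ choices, so it is enough to save a power of $X$ for each.

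Let $\mathcal M$ be the set of products of $20$ distinct primes from $\mathcal G$. Then $\#\mathcal M\gg L^{10}$, and $2pm\le L^{430}$ for $m\in\mathcal M$. Put $Z=L^{8\cdot430}$.

Suppose that $m\in\mathcal M$, that $\ell\le Z$ is a prime with $\ell\equiv1\pmod{2pm}$, and that $v\in\F_\ell^\times$ has order $m$. Then $v^n\ne1$. Since $p\nmid n-1$, the power $a^{n-1}$ is equidistributed in $\F_\ell^\times/\F_\ell^{\times p}$ as $a$ varies, so $(a,v)$ is obstructed for at least half of all $a$. The set of these $a$ depends only on $n\bmod pm$, which we have fixed.

Let $\Omega_\ell$ consist of the classes \eqref{param} obtained in this way, from all $m\in\mathcal M$ with $2pm\mid\ell-1$. Then $\eta_\ell\ge\sum\varphi(m)/(8Z)$, the sum being over these $m$. By \eqref{linnik} with $\varepsilon=1/430$,
\[ \sum_\ell\eta_\ell\ge\sum_{m\in\mathcal M}\frac{\varphi(m)\,\pi(Z;2pm,1)}{8Z}\gg\frac{L^{10}}{pL\log L}\ge\frac{L^3}{\log L}. \]
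Lemma \ref{largesieve} with $\gamma=1$ completes the proof. \qed

\subsection{A lemma on power residues}

If $n\equiv1\pmod p$, the factor $a^{n-1}$ in \eqref{modl} is a $p$th power, so the obstruction must come from $v$. Weil's bound does not help, since $n\bmod(\ell-1)$ may be of size $\ell$. The next lemma is a quantitative relative of Carlitz's theorem on permutations that preserve quadratic residues of differences \cite{carlitz}. Its proof uses the idea behind the BCH bound for cyclic codes.

\begin{lem}\label{residues}
Let $p$ be prime, and let $\ell\equiv1\pmod p$ be a prime that is large in terms of $p$. Let $n\ge1$, and suppose that $\ell-1$ has a prime factor $q\ge100$ with $q\nmid n^3-n$. Then there are at least $\sqrt\ell/20$ elements $v\in\F_\ell\setminus\{0,1\}$ for which $(1-v^n)/(1-v)$ is not a $p$th power.
\end{lem}

\begin{proof}
Put $N=\ell-1$, and let $s$ be the number of such $v$.

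Suppose first that $\gcd(n,N)>1$, and choose $\zeta\ne1$ in $\F_\ell$ with $\zeta^n=1$. The map $v\mapsto(1-\zeta v)/(1-v)$ permutes the projective line, so it sends at least $N/2-1$ elements $v\in\F_\ell^\times$ to elements of $\F_\ell^\times$ that are not $p$th powers. At most $N/q$ of these satisfy $v^n=1$. For each of the others, $(1-v^n)/(1-v)$ and $(1-(\zeta v)^n)/(1-\zeta v)$ cannot both be $p$th powers. Hence $s\ge N/6$.

Now suppose that $\gcd(n,N)=1$. Put $D=N/p$, and for $v\in\F_\ell^\times$ let
\[ F(v)=(1-v^n)^D-(1-v)^D\in\F_\ell. \]
Then $F$ is nonzero at exactly $s$ points. For $j\in\Z/N\Z$ write $j'=n^{-1}j$, and let $x,x'\in[0,1)$ be the fractional parts of $j/N$ and $j'/N$. By the binomial theorem and orthogonality,
\[ f(j):=\sum_{v\in\F_\ell^\times}F(v)v^{-j}=g(j)-g(j'), \]
where $g(i)=(-1)^i\binom Di$ for $0\le i<N$. As $D<\ell$, we have $g(i)\ne0$ exactly when $i\le D$. Therefore:
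\begin{enumerate}
\item[(a)] $f(j)=0$ if both $x$ and $x'$ exceed $1/2$;
\item[(b)] $f(j)\ne0$ if exactly one of $x$ and $x'$ is at most $1/p$.
\end{enumerate}

By the box principle there are integers $d,d'$, not both zero, with $d\equiv nd'\pmod N$ and $|d|,|d'|\le\sqrt N$. Both are nonzero, since $\gcd(n,N)=1$. Adding $d$ to $j$ adds $d'$ to $j'$. For any $j_0$, the sequence $k\mapsto f(j_0+kd)$ is a sum of $s$ geometric progressions with nonzero ratios. By the Vandermonde determinant, it cannot have $s$ consecutive zeros unless it vanishes identically. So it is enough to find a progression $j=j_0+kd$ with one term satisfying (b) and at least $\sqrt N/18-1$ consecutive terms satisfying (a).

This task is symmetric in $(j,d)$ and $(j',d')$, so we may assume that $0<|d'|\le d$. Each step advances $x$ by $d/N\le N^{-1/2}$ modulo $1$. There are three cases.

\emph{Case 1: $0<d'\le9d/10$.} Take $j_0=0$. Then (a) holds for $-1/2<kd/N<0$. For the least $k$ with $kd/N>1/p$ we have $kd'/N\le1/p$, so (b) holds there.

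\emph{Case 2: $-9d/10\le d'<0$.} Take $j_0=0$. Then (b) holds for $k=1$. If $1/2<kd/N<5/9$, then $-1/2<kd'/N<0$, so (a) holds.

\emph{Case 3: $|d'|>9d/10$.} Let $\epsilon$ be the sign of $d'$, and put $\tau=x'-\epsilon x\bmod1$. Since $q\nmid n^2-1$, the image of $j\mapsto j'-\epsilon j$ is a subgroup of $\Z/N\Z$ of order divisible by $q\ge100$. So we can choose $j_0$ with $\tau$ within $0.01$ of $0.73$. Each step changes $\tau$ by less than $d/(10N)$. Hence $\tau\in(0.62,0.84)$ for all $|k|\le N/d$.

In this range of $k$ the point $x$ goes almost twice around the circle, so it passes once through the whole arc $(-0.1,0.01)$. On that arc $x'\in(0.52,0.94)$. Thus (a) holds while $x\in(0.9,1)$, and (b) holds at the next step, where $x\le N^{-1/2}\le1/p$.
\end{proof}

\subsection{Smooth shifted primes}

Lemma \ref{residues} excludes only a proportion $\gg\ell^{-1/2}$ of the classes modulo $\ell$. To make up for this we need many primes $\ell$ for which $\ell-1$ is smooth to an exponent below $1/2$. These come from the method of Erd\H{o}s \cite{erdos}.

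\begin{lem}\label{smooth}
There is an absolute $\gamma\in(0,1/20)$ with the following property. Let $p$ be prime, let $Z$ be large in terms of $p$, and put $Y=Z^{1/2-\gamma}$. For at least half of the primes $q\in(Y/2,Y]$, there are $\gg_pZ/(Y\log Z)$ primes $\ell\le Z$ such that $2pq\mid\ell-1$ and $\ell-1$ has no prime factor above $Y$.
\end{lem}

\begin{proof}
By the Bombieri--Vinogradov theorem, $\pi(Z;2pq,1)\ge Z/(2\varphi(2pq)\log Z)$ for all but $o(Y/\log Y)$ of these $q$. If such an $\ell-1$ has a prime factor $q'>Y$, then $\ell=2pqkq'+1$ with $k\le Z^{2\gamma}$. For given $q$ and $k$, the upper bound sieve \cite[Theorem 3.12]{hr} allows $O\big(Z/(\varphi(2pqk)\log^2Z)\big)$ primes $q'$. Since $\varphi(2pqk)\ge\varphi(2pq)\varphi(k)$, summing over $k$ gives $O\big(\gamma Z/(\varphi(2pq)\log Z)\big)$, with an absolute implied constant. For small $\gamma$ this is less than half of the first count.
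\end{proof}

\subsection{Proof of Proposition \ref{one}}

Put $Y=L\log L$, and define $Z$ by $Y=Z^{1/2-\gamma}$. Then $L^{2+4\gamma}\le Z\le L^3$.

Let $n$ be the index of a solution as in the proposition. By Lemma \ref{index}, the nonzero integer $n^3-n$ has $O_p(L/\log L)$ prime factors in $(Y/2,Y]$, while this interval contains $\gg L$ primes. So Lemma \ref{smooth} applies to $\gg L$ primes $q\nmid n^3-n$. An integer below $Z$ has at most two prime factors above $Z^{1/3}$, counted with multiplicity, so each $\ell$ arises from at most two $q$. We obtain $\gg_pZ/\log^2Z$ primes $\ell\le Z$ that satisfy the hypotheses of Lemma \ref{residues}, and for which $\ell-1$ is a $Y$-smooth multiple of $2p$.

Cut $(Z^{1/3},Y]$ into $J=\lceil\log^3L\rceil$ intervals $I_1,\dots,I_J$ of equal length. With products over primes, put
\[ N_{ij}=\prod_{q\le Z^{1/3}}q^{\lfloor\log Z/\log q\rfloor}\prod_{q\in I_i\cup I_j}q^2. \]
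Then $\log N_{ij}\ll Z^{1/3}+(Y/J)\log Y\ll L/\log L$. Each of our numbers $\ell-1$ divides some $N_{ij}$, so a single $N_{ij}$ is divisible by at least $Z/\log^9Z$ of them.

Fix $i$, $j$ and a class of $n$ modulo $N_{ij}$ for which this happens. There are $X^{o(1)}$ choices. Let $\mathcal P$ be the set of primes $\ell\le Z$ with $2p\mid\ell-1\mid N_{ij}$ that satisfy the hypotheses of Lemma \ref{residues}. For $\ell\in\mathcal P$, let $\Omega_\ell$ consist of the classes \eqref{param} with $(a,v)$ obstructed. Both $\mathcal P$ and the $\Omega_\ell$ depend only on the data we have fixed. Since $n\equiv1\pmod p$, Lemma \ref{residues} gives $\eta_\ell\gg Z^{-1/2}$, and hence
\[ \sum_{\ell\in\mathcal P}\eta_\ell\gg\frac{Z^{1/2}}{\log^9Z}\gg\frac{L^{1+2\gamma}}{\log^9L}. \]
Lemma \ref{largesieve} with $A=3$ completes the proof. \qed

\begin{cor}\label{bounded}
There is an absolute $\delta_3>0$ such that, for each $M\ge2$, only $O_M(X^{2-\delta_3})$ pairs in $\Sq$ have a solution with $\min\{n,p\}<M$.
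\end{cor}

\begin{proof}
Propositions \ref{notone} and \ref{one} cover all $p<2M$. If $n<M$ and $p\ge2M$, then $|y|\ll_MX^{1/2}$ and $p\ll_ML$. For fixed $c$, the term $u_n$ is a monic polynomial in $b$ of degree $n-1\ge1$. So these solutions account for $O_M(X^{3/2}L)$ pairs.
\end{proof}

\section{Proofs of Theorems \ref{density} and \ref{saving}}\label{proofs}

\subsection{Proof of Theorem \ref{saving}}

There are $O(X^{5/3})$ pairs in the box with $|b|\le X^{2/3}$. All the others satisfy $|c|\le|b|^{3/2}$. Take $\kappa=1/2$ in Theorem \ref{sparse}, and fix $M$ so large that its bound is $O(X)$. Every exceptional pair not yet counted has a solution with $\min\{n,p\}<M$, and Corollary \ref{bounded} counts these. \qed

\subsection{Large exponents without a dominant root}

Most pairs in $\RR(X)$ do not satisfy $|c|\le|b|^{2-\kappa}$, and a positive proportion have complex roots. For these we work at the primes dividing $c$. If $\ell\mid c$, then $\ell\nmid b$, and by Hensel's lemma both roots lie in $\Z_\ell$. We label them so that $\alpha$ is a unit and $\beta\in\ell\Z_\ell$. Then $\ord_\ell(w)\ge1$.

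\begin{lem}\label{smallprime}
If $(b,c)\in\RR(X)$ and $c$ has a prime factor $\ell\le L$, then every solution has $p\le L^6$.
\end{lem}

\begin{proof}
Apply Theorem \ref{ladic}(i) to \eqref{basic}, with the numbers $\xi$, $\alpha$ and $\sigma(1-w)$. By \eqref{heights},
\[ n\le\ord_\ell(w^n)\ll \ell^2\cdot L^2\cdot(nL/p)\cdot\log p, \]
so $p\ll L^5\log p$.
\end{proof}

\begin{lem}\label{largeprime}
There is an absolute constant $C_1\ge3$ with the following property. Let $0<\varepsilon<1$, and let $X$ be large in terms of $\varepsilon$. Suppose that $(b,c)\in\RR(X)$ has a solution with
\[ n\equiv1\pmod p,\qquad p\le L^6,\qquad \min\{n,p\}\ge C_1\varepsilon^{-2}. \]
Then every prime $\ell\ge X^\varepsilon$ dividing $c$ satisfies $\ell\equiv1\pmod p$.
\end{lem}

\begin{proof}
As $p$ is odd we may take $\sigma=1$, and \eqref{basic} reads $\xi^p(1-w)=1-w^n$. Thus $\xi^p\equiv1\pmod\ell$. Suppose that $p\nmid\ell-1$. Then $\xi\equiv1\pmod\ell$.

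If $\xi$ and $1-w$ are multiplicatively independent, then Theorem \ref{ladic}(ii) and \eqref{heights} give
\[ n\le\ord_\ell\big(\xi^p-(1-w)^{-1}\big)\ll\varepsilon^{-2}\max\{1,n/p\}. \]
Hence $\min\{n,p\}\ll\varepsilon^{-2}$, which is a contradiction if $C_1$ is large enough.

Otherwise Theorem \ref{relation} gives a nontrivial relation $\xi^s(1-w)^t=1$ with $|s|,|t|\ll nL$. It follows that
\[ (1-w^n)^s=(1-w)^{s-pt}. \]
The group $1+\ell\Z_\ell$ is torsion-free, so $s\ne0$ and then $s-pt\ne0$. Taking valuations of $\ell$-adic logarithms gives $n\ord_\ell(w)\le\ord_\ell(w)+\ord_\ell(s-pt)$. Therefore $n-1\ll\log(nL)/(\varepsilon L)$, which is impossible for $n\ge2$ and large $X$.
\end{proof}

\subsection{Proof of Theorem \ref{density}}

Fix a small $\varepsilon>0$ and put $M=C_1\varepsilon^{-2}$. The integers $|c|\le X^2$ with no prime factor up to $L$ number $o(X^2)$, so we may discard the corresponding pairs. By Lemma \ref{smallprime}, all remaining solutions have $p\le L^6$.

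The set $\RR(X)$ is covered by $O(X)$ squares of side $2X$. By Proposition \ref{notone} and Corollary \ref{bounded}, we may discard a further $o(X^3)$ pairs and assume that every solution has $n\equiv1\pmod p$ and $\min\{n,p\}\ge M$.

Let $I=[X^\varepsilon,X^{\sqrt\varepsilon}]$ and $\mu=\frac12\log(1/\varepsilon)$, so that $\sum_{\ell\in I}1/\ell=\mu+o(1)$. By Lemma \ref{largeprime}, each remaining exceptional pair satisfies one of the following:
\begin{enumerate}
\item[(i)] $c$ has at most one prime factor in $I$;
\item[(ii)] for some prime $p$ with $M\le p\le L^6$, the integer $c$ has two distinct prime factors in $I$ that are both $1$ modulo $p$.
\end{enumerate}
By the Tur\'an--Kubilius inequality, (i) holds for $O(X^2/\mu)$ values of $c$. For (ii), the Brun--Titchmarsh inequality and partial summation give
\[ \sum_{\ell\in I,\ \ell\equiv1\ (\mathrm{mod}\ p)}\frac1\ell\ll\frac\mu p\qquad(p\le L^6). \]
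So (ii) holds for $O\big(X^2\mu^2\sum_{p\ge M}p^{-2}\big)=O(X^2\mu^2\varepsilon^2)$ values of $c$. Each $c$ occurs in at most $2X$ pairs, and we conclude that
\[ \limsup_{X\to\infty}\frac{\#\{\text{exceptional pairs in }\RR(X)\}}{X^3}\ll\frac1{\log(1/\varepsilon)}+\varepsilon^2\log^2(1/\varepsilon). \]
Letting $\varepsilon\to0$ proves the theorem. \qed

\end{document}
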